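\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\title{On the Supersingular Primes of Drinfeld Modules in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\per}{\widetilde{\pi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mytheorem}{Main Theorem}

\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be even, and let $\phi$ be a Drinfeld $\mathbb{F}_q[T]$-module of rank $2$ over an arbitrary finite extension of $\mathbb{F}_q(T)$. We prove that $\phi$ has infinitely many primes of supersingular reduction. If the extension is separable, the number of such primes of degree at most $x$ is $\gg x/(\log x)^2$. For odd $q$, examples of Poonen show that there may be no such primes at all.
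\end{abstract}

\section{Introduction}
\subsection{Notation}
\begin{tabular}{p{0.08\textwidth}p{0.8\textwidth}}
$q$ & = a power of $2$, unless stated otherwise\\
$A$, $K$ & = $\Fq[T]$ and $\Fq(T)$; we put $|f|:=q^{\deg f}$ for $0\neq f\in A$\\
$s$ & = the square root of $T$\\
$B$, $F$ & = $\Fq[s]$ and $\Fq(s)$; thus $A$ is the set of squares in $B$\\
$\Ci$ & = completed algebraic closure of $F_\infty:=\Fq((1/s))$\\
$\ell$ & = logarithm of the absolute value of $\Ci$, scaled so that $\ell(s)=1$\\
$\ell^+$ & = $\max\{\ell,0\}$\\
$k\{\tau\}$ & = ring of $\Fq$-linear polynomials over a field $k$, with $\tau=X^q$; the degree of an element is its degree in $\tau$\\
$v$, $w$ & = places of global function fields, viewed as valuations onto $\mathbb{Z}$; a place is finite if it is not a pole of $T$\\
$\deg v$ & = degree of the residue field of $v$ over $\Fq$
\end{tabular}

\subsection{Motivation}
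In 1987, Elkies \cite{Elkies87} proved that every elliptic curve over $\mathbb{Q}$ has infinitely many supersingular primes. He later extended this to number fields with a real place \cite{Elkies89}. His method finds a prime at which the curve meets a CM curve, and uses quadratic reciprocity to ensure that this prime does not split in the CM field. Fouvry and Murty \cite{FM} made it quantitative over $\mathbb{Q}$: there are at least $(\log\log\log X)^{1-o(1)}$ supersingular primes up to $X$. Over a general number field the reciprocity step fails, and to our knowledge the following is unresolved.

\begin{conj}\label{classical}
Every elliptic curve over a number field has infinitely many supersingular primes.
\end{conj}

We consider the corresponding problem for Drinfeld modules. For the moment, let $q$ be any prime power. Let $L$ be a finite extension of $K$, and let $\phi$ be a Drinfeld $A$-module of rank $2$ over $L$, given by
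$$\phi_T=T+g\tau+\Delta\tau^2,\qquad j(\phi):=g^{q+1}/\Delta.$$
A finite place of $L$ above a prime $\p\in A$ is a \emph{supersingular prime} of $\phi$ if $\phi$ has good reduction there and the reduction has no nonzero geometric $\p$-torsion point. Let $\pi_\phi(x)$ be the number of supersingular primes of degree at most $x$.

\begin{ques}\label{question}
Does $\pi_\phi(x)$ tend to infinity for every $L$ and every $\phi$?
\end{ques}

For $q$ odd and $L=K$, Brown \cite{Brown} adapted the method of Elkies and obtained infinitely many supersingular primes outside a class of exceptional modules. David \cite{David} studied their number, and Poonen \cite{Poonen} corrected the description of the exceptions. These exceptions are real:

\begin{thm}[Poonen \cite{Poonen}]\label{Poonen}
If $q$ is odd, the Drinfeld module over $K$ with $\phi_T=T(1-\tau)^2$ has no supersingular primes.
\end{thm}

In this example every Frobenius trace is congruent to $2$ modulo $T$, so none of them is zero. That obstruction disappears when $q$ is even, but Brown's theorem does not cover this case, even for $L=K$. We answer question \ref{question} for even $q$, with no restriction on $L$ or $\phi$.

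\begin{mytheorem}[Theorem \ref{Main Theorem}]
Let $q$ be even, let $L$ be a finite extension of $K$, and let $\phi$ be a Drinfeld $A$-module of rank $2$ over $L$. Then $\phi$ has infinitely many supersingular primes. More precisely, there is $c>0$ such that for all large $x$,
$$\pi_\phi(x)\geq c\,\frac{x^{\kappa}}{(\log x)^{1+\kappa}},\qquad
\kappa:=\begin{cases}
1, & \text{if $j(\phi)$ is separable over $K$,}\\
\frac{1}{q+1}, & \text{otherwise.}
\end{cases}$$
\end{mytheorem}

\begin{Rem}
In terms of the norm $X=q^x$, the bound for separable $j(\phi)$ is of order $\log X/(\log\log X)^2$. This is much larger than the bound of \cite{FM}. It is still far from the order $X^{1/2}/\log X$ which the Lang--Trotter heuristic \cite{LT} suggests for non-CM modules over $K$.
\end{Rem}

Together with theorem \ref{Poonen}, this gives:

\begin{cor}
Question \ref{question} has a positive answer if and only if $q$ is even.
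\end{cor}

\subsection{Idea of the proof}
In characteristic $2$, the field $F=K(\sqrt{T})$ is a quadratic extension of $K$ in which no prime splits. A Drinfeld module with complex multiplication by $F$ is therefore supersingular at every finite place. These modules were studied by Schweizer \cite{Schweizer}. We use a family $\psi^G$ of them, where $G$ runs over certain cyclic submodules $G\cong A/f$ of one fixed module $\psi$. Let $j_G:=j(\psi^G)$. At every finite zero of $j_G-j(\phi)$ the invariant $j(\phi)$ is supersingular, so no reciprocity law is needed.

It remains to show that these zeros do not accumulate, with high multiplicity, above finitely many primes. For elliptic curves, Charles \cite{Charles} treats a problem of this kind by equidistribution and by bounding local intersection numbers. We argue instead with a derivation $\partial$. Since $T$ is a square in $F$, we have $\partial T=0$, and $\partial j_G$ can be computed exactly (lemma \ref{derivative}). The formula shows that
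$$\xi:=\frac{\partial (j_G-j(\phi))}{j_G-j(\phi)}$$
is very small on average at the infinite places. As in the proof of the Mason--Stothers theorem \cite{Mason}, the poles of $\xi$ count the zeros of $j_G-j(\phi)$ without multiplicity. The product formula then gives many distinct zeros (theorem \ref{subtheorem}), which already implies that there are infinitely many supersingular primes.

For the lower bound on $\pi_\phi(x)$, we must also limit how often one prime can occur as $G$ varies. Following \cite{Charles}, we do this by counting vectors in a lattice of isogenies (lemma \ref{sublemma 2}).

\section{Preliminaries}
\subsection{Isogenies}
We use the following standard facts; see \cite{Papikian}. Over an algebraically closed $A$-field, two Drinfeld modules of rank $2$ are isomorphic if and only if they have the same $j$-invariant. In $A$-characteristic $\p$, the lowest term of $\phi_\p$ has degree $h\deg\p$ with $h\in\{1,2\}$. The module is supersingular if and only if $h=2$, and $h$ is an isogeny invariant. The homomorphisms between two Drinfeld modules of rank $r$ over a polynomial ring form a free module of rank at most $r^2$. In particular, a Drinfeld $B$-module of rank $1$ has endomorphism ring $B$.

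Let $\phi_T=T+g\tau+\Delta\tau^2$ be defined over an $A$-field $k$, where we also write $T$ for its image in $k$. The motive $M(\phi)$ of Anderson \cite{Anderson} is $k\{\tau\}$, with $k$ acting on the left and a variable $t$ acting by right multiplication by $\phi_T$. It is free over $k[t]$ with basis $1,\tau$. An isogeny $\alpha:\phi\to\phi'$ induces the $k[t]$-linear injection
$$\alpha^*:M(\phi')\to M(\phi),\qquad x\mapsto x\alpha.$$
Let $\det\alpha^*\in k[t]$ be its determinant in the bases $1,\tau$.

\begin{lem}\label{determinant}
We have $\det\alpha^*=\varepsilon\, a(t)$, where $\varepsilon\in k^*$ and $a\in A$ is monic of degree $\deg\alpha$. Moreover:
\begin{enumerate}
\item There is an isogeny $\widehat\alpha:\phi'\to\phi$ with $\deg\widehat\alpha=\deg\alpha$, $\widehat\alpha\alpha=\phi_a$ and $\alpha\widehat\alpha=\phi'_a$.
\item If $\phi_T$ and $\phi'_T$ are monic, then $\varepsilon\in\Fq^*$.
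\item If $\alpha$ is separable with kernel $G\subset k$, and $G\cong A/f$ with $f$ monic, then $a=f$.
\end{enumerate}
\end{lem}

\begin{proof}
The cokernel $k\{\tau\}/k\{\tau\}\alpha$ has dimension $\deg\alpha$, and $\det\alpha^*=\varepsilon\,a(t)$, where $a(t)\in k[t]$ is the characteristic polynomial of $t$ on it. Left multiplication by $\tau$ is semilinear and commutes with $\alpha^*$. Its determinant is $(t-T)/\Delta$ on $M(\phi)$ and $(t-T)/\Delta'$ on $M(\phi')$. Hence
$$\varepsilon^q a^{(q)}(t)/\Delta=\varepsilon\, a(t)/\Delta',$$
where $a^{(q)}$ is obtained by raising the coefficients to the power $q$. This shows that $a$ has coefficients in $\Fq$, and proves (2).

Since $a(t)$ kills the cokernel, $\phi_a=\widehat\alpha\alpha$ for some $\widehat\alpha\in k\{\tau\}$. Cancelling $\alpha$ on the right gives $\widehat\alpha\phi'_T=\phi_T\widehat\alpha$ and $\alpha\widehat\alpha=\phi'_a$, which proves (1). In case (3), evaluation identifies the cokernel with $\Hom_{\Fq}(G,k)$, on which $t$ has characteristic polynomial $f$.
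\end{proof}

\subsection{The modules $\psi^G$}
Let $\rho$ be the Carlitz module for $B$, so $\rho_s=s+\tau$. We recall its basic properties from \cite{Hayes, Papikian}.
\begin{enumerate}
\item For monic $b\in B$, the polynomial $\rho_b\in B\{\tau\}$ is monic with constant term $b$. For a monic prime $\q\in B$, it satisfies $\rho_\q\equiv\tau^{\deg_s\q}\bmod\q$.
\item The kernel $\rho[b]$ is isomorphic to $B/b$, and $\Gal(F(\rho[b])/F)$ permutes its generators transitively.
\item The exponential $\exp_\rho$ has coefficients in $F$ and kernel $\per B$, where $\per^{\,q-1}\in F_\infty$ and $\ell(\per)=q/(q-1)$.
\end{enumerate}
The nonzero elements of $\rho[b]$ have product $b$. By M\"obius inversion, for $b\neq 1$ the product of the generators of $\rho[b]$ is $\q$ if $b$ is a power of a prime $\q$, and is $1$ otherwise.

Let $\psi$ be the restriction of $\rho$ to $A$, so that
$$\psi_T=T+(s+s^q)\tau+\tau^2.$$
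Every monic prime $\p\in A$ is the square of a monic prime $\q\in B$, with $\deg_s\q=\deg\p$. Fix a monic $f\in A$ of degree $n\geq1$, and put
$$\GG(f):=\{A\lambda:\ \lambda\text{ generates the $B$-module }\rho[f]\}.$$
Each $G\in\GG(f)$ is isomorphic to $A/f$. The Galois group of $F(\rho[f])/F$ acts transitively on $\GG(f)$, and
$$\#\GG(f)=\frac{\#(B/f)^*}{\#(A/f)^*}=|f|.$$
For $G\in\GG(f)$, write
$$u_G:=\prod_{x\in G}(X-x)=\tau^n+\cdots+c_G.$$
This is an isogeny from $\psi$ to a Drinfeld module $\psi^G$. Dividing $u_G\psi_T$ on the right by the monic polynomial $u_G$, we see that
$$\psi^G_T=T+g_G\tau+\tau^2,$$
where $g_G\in F(\rho[f])$ is integral over $B$. Put $j_G:=g_G^{q+1}$.

\begin{lem}[cf. Schweizer \cite{Schweizer}]\label{everywhere}
The reduction of $\psi^G$ at every finite place is supersingular.
\end{lem}

\begin{proof}
If $\p=\q^2$, then $\psi_\p=\rho_\q^2\equiv\tau^{2\deg\p}\bmod\q$, so $\psi$ has supersingular reduction. As $u_G$ is monic and integral, its reduction is an isogeny.
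\end{proof}

Define
$$\mu(f):=\sum_{\p^i\mid f}\frac{\deg\p}{|\p|^i},$$
where the sum is over all prime powers dividing $f$, with $i\geq1$.

\begin{lem}\label{norm}
We have $\ell\bigl(\prod_{G\in\GG(f)}c_G\bigr)=|f|\,\mu(f)$. The average of $\mu(f)$ over the monic $f$ of degree $n$ is at most $1$.
\end{lem}

\begin{proof}
The element $c_G$ is the product of the nonzero elements of $G$. For a monic divisor $a\neq1$ of $f$ in $A$, the $\#(A/a)^*$ elements of $G$ with annihilator $aA$ are generators of $\rho[a]$. By transitivity, all generators of $\rho[a]$ lie in the same number of modules $G$, and this number is $|f|/|a|$. Therefore
$$\prod_Gc_G=\prod_{\p^i\mid f}\bigl(\p^{1/2}\bigr)^{|f|/|\p|^i},$$
which gives the first claim. The average of $\mu(f)$ is at most $\sum_{\p,i}\deg\p/|\p|^{2i}=\sum_{m\geq1}q^{-m}\leq1$.
\end{proof}

\subsection{The derivative of $g_G$}
The next formula describes how the Kodaira--Spencer class changes under the isogeny $u_G$; cf. \cite{Gekeler}. We prove it directly.

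\begin{lem}\label{derivative}
There is $\varepsilon_G\in\Fq^*$ such that, for every derivation $\partial$ of a field $k\supseteq F(\rho[f])$,
$$\partial g_G=\frac{c_G^2}{\varepsilon_Gf}\,\partial s.$$
\end{lem}

\begin{proof}
We omit the subscript $G$. Let $\partial$ act on $k\{\tau\}$ through the coefficients. Since $\partial$ kills $q$-th powers, we have $\partial(xy)=(\partial x)y+x_0\,\partial y$, where $x_0$ is the constant term of $x$. Since $\partial T=0$, we have $\partial\psi_T=(\partial s)\tau$ and $\partial\psi^G_T=(\partial g)\tau$. Differentiating $u\psi_T=\psi_T^Gu$ gives
$$(\partial u)\psi_T+c(\partial s)\tau=(\partial g)\tau u+T\,\partial u.$$
In $M(\psi)$, this implies
\begin{equation}\label{congruence}
c(\partial s)\tau\equiv(\partial g)\tau u \mod (t-T).
\end{equation}
Write $u=a_1\cdot1+a_2\cdot\tau$ and $\tau u=a_3\cdot1+a_4\cdot\tau$ in $M(\psi)$, with $a_i\in k[t]$. Taking constant terms in $\tau$ gives $a_1(T)=c$ and $a_3(T)=0$. By lemma \ref{determinant}, $a_1a_4-a_2a_3=\varepsilon f(t)$ with $\varepsilon\in\Fq^*$. Hence $a_4(T)=\varepsilon f/c$. On the other hand, (\ref{congruence}) gives $c\,\partial s=a_4(T)\,\partial g$.
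\end{proof}

\subsection{The size of $g_G$ at infinity}
Here we regard $F(\rho[f])$ as a subfield of $\Ci$. Related height estimates for isogenous Drinfeld modules are in \cite{BPR}; we need a version at each place.

\begin{lem}\label{size}
Let $G\in\GG(f)$ and $y:=n-\ell(c_G)$.
\begin{enumerate}
\item We have $(q-1)y\leq\ell^+(g_G)\leq(q-1)(y+n)+q$.
\item If $G=A\exp_\rho(\per/f)$, then $\ell(g_G^q\,c_G^2/f)\geq2n$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $c=c_G$, $g=g_G$ and $\Lambda=\exp_\rho^{-1}(G)$. Then $\per B\subset\Lambda\subset f^{-1}\per B$, and the exponential of $\psi^G$ is
$$\exp_G(z)=u_G(\exp_\rho(z/c))=z\prod_{0\neq\omega\in c\Lambda}(1-z/\omega).$$
Let $\omega_1$ be a shortest nonzero element of $c\Lambda$. If $z$ is shortest in its class modulo $c\Lambda$, the product shows that $\ell(\exp_G(z))\geq\ell(z)$, with equality when $\ell(z)<\ell(\omega_1)$. The roots of $\psi^G_T$ are the elements $\exp_G(\omega/T)$ with $\omega\in c\Lambda$. So the least value of $\ell$ on its nonzero roots is
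$$\nu:=\ell(\omega_1)-2.$$

Now $\per^{-1}\Lambda/B$ is an $n$-dimensional $\Fq$-subspace of $F_\infty/B\cong s^{-1}\Fq[[s^{-1}]]$. It contains a nonzero series whose first $n-1$ coefficients vanish. Thus $\per^{-1}\Lambda$ has a nonzero element with $\ell\leq-n$, while all of its nonzero elements have $\ell\geq-2n$. Since $q/(q-1)\leq2$, we get
\begin{equation}\label{root bounds}
-y-n+\frac{q}{q-1}-2\leq\nu\leq-y.
\end{equation}

We have $\psi_T^G(X)=TX\prod_x(1-X/x)$, where $x$ runs over the nonzero roots. The coefficient of $X^q$ gives $\ell(g)\leq2-(q-1)\nu$. The leading coefficient gives $\nu\leq2/(q^2-1)$, so $2-(q-1)\nu>0$. The upper bound in (1) now follows from (\ref{root bounds}).

The lower bound is trivial for $y\leq0$. If $y>0$, then $\nu<0$. A root $x$ with $\ell(x)=\nu$ satisfies $T+gx^{q-1}+x^{q^2-1}=0$, so
\begin{equation}\label{exact size}
\ell(g)=2-(q-1)\nu.
\end{equation}
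By (\ref{root bounds}), this is at least $(q-1)y$.

In case (2), the nonzero elements of $G$ are $\exp_\rho(\per a/f)$ with $0\neq a\in A$ and $\deg a<n$. They have the same size as $\per a/f$, and $\ell(\per a/f)\leq0$. Hence $y\geq n$. Also $\per/f\in\Lambda$, so $\nu\leq-y-n$. By (\ref{exact size}),
$$\ell(g^qc^2/f)=q\,\ell(g)-2y\geq q(q-1)(y+n)-2y\geq2n.\qedhere$$
\end{proof}

\section{Main Theorem}
\subsection{The zeros of $j_G-j(\phi)$}
Fix $\phi$ over $L$, and put $j:=j(\phi)$. If $j=0$, then $\phi_\p$ involves only even powers of $\tau$, so every good place above a prime $\p$ of odd degree is supersingular. This is far more than we claim, and from now on we assume $j\neq0$.

Let $\gamma_0,\dots,\gamma_q$ be the roots of $X^{q+1}-j$, and let $E:=F(\gamma_0,\dots,\gamma_q)$. Fix a nonzero derivation $\partial$ of $E$. Since $E$ is separable over $\Fq(s,j)$, at least one of $\partial s$ and $\partial j$ is nonzero. For a place $v$ of $E$ with uniformizer $\varpi_v\in E$, put $a_v:=v(\partial\varpi_v)$. This integer is zero for all but finitely many $v$. The constants $C_i$, $n_0$ and all implied constants below depend only on $L$, $\phi$ and $\partial$.

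For monic $f\in A$ of degree $n\geq 1$, let $N:=E(\rho[f])$. This is a Galois extension of $E$, so $\partial$ extends uniquely to it. For a place $w$ of $N$ above $v$, let $e_w$ be the ramification index.

\begin{lem}\label{log derivative}
For $\eta\in N^*$, we have
$$w(\partial\eta/\eta)\geq e_wa_v-\begin{cases}
e_w, & \text{if $w$ is infinite,}\\
w(f), & \text{if $w\mid f$,}\\
1, & \text{if $w$ is finite, $w\nmid f$ and $w(\eta)\neq0$,}\\
0, & \text{otherwise.}
\end{cases}$$
\end{lem}

\begin{proof}
Let $\delta_w=w(d\varpi_v/d\varpi_w)$ be the exponent of the different of $N/E$. Then $w(\partial\varpi_w)=e_wa_v-\delta_w$. So $w(\partial\eta/\eta)\geq e_wa_v-\delta_w-1$, and the last term $-1$ can be omitted if $w(\eta)=0$.

At an infinite place, $N/E$ is tame because $\rho[f]\subset F_\infty(\per)$. Hence $\delta_w+1=e_w$.

Let $w$ be finite. Choose a generator $\lambda$ of $\rho[f]$, and factor $\rho_f(X)=\Phi(X)\Psi(X)$, where $\Phi$ is the minimal polynomial of $\lambda$ over $E$. Then $N=E(\lambda)$, and
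$$\delta_w\leq w(\Phi'(\lambda))=w(f)-w(\Psi(\lambda)).$$
In particular, $\delta_w=0$ if $w\nmid f$. Suppose that $w$ lies above a prime $\q\in B$ dividing $f$. Write $\lambda=\lambda_1+\lambda_2$, where $\lambda_1$ is killed by a power of $\q$ and the order of $\lambda_2$ is prime to $\q$. The congruence for $\rho_\q$ gives $w(\lambda_1)>0$. As $\lambda_2$ is not a generator of $\rho[f]$, it is a root of $\Psi$. Therefore $w(\Psi(\lambda))\geq1$, and $\delta_w+1\leq w(f)$.
\end{proof}

We call a pair $(m,\gamma)$ \emph{admissible} in either of the following cases:
\begin{enumerate}
\item $m=q+1$ and $\gamma=j$;
\item $j$ is separable over $K$, $m=1$, and $\gamma$ is one of the $\gamma_i$.
\end{enumerate}
In the second case, $\gamma$ and $j$ are separable over $K$, and $\partial$ vanishes on $K$. So $\partial\gamma=\partial j=0$, and $\partial s\neq0$.

For a finite place $v\nmid f$ of $E$, choose $w\mid v$ and put
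$$r_v(f;m,\gamma):=\#\{G\in\GG(f):\ w(g_G^m-\gamma)>0\}.$$
This does not depend on $w$, because $\Gal(N/E)$ permutes $\GG(f)$. For all other $v$, put $r_v(f;m,\gamma):=0$.

\begin{thm}\label{subtheorem}
There are $n_0$ and $C_1$ such that for every admissible pair $(m,\gamma)$ and every monic $f\in A$ of degree $n\geq n_0$, the elements $g_G^m-\gamma$ with $G\in\GG(f)$ are nonzero, and
$$\sum_vr_v(f;m,\gamma)\deg v\geq[E:F]\,|f|\,\bigl((q-1)n-(q+1)\mu(f)-C_1\bigr).$$
\end{thm}

\begin{proof}
Fix $G\in\GG(f)$, omit it from the notation, and put $\eta:=g^m-\gamma$. Since $m$ is odd, lemma \ref{derivative} gives
\begin{equation}\label{d eta}
\partial\eta=\frac{g^{m-1}c^2}{\varepsilon f}\,\partial s-\partial\gamma.
\end{equation}

First, we show that $\partial\eta\neq0$ for large $n$. This is clear if $m=1$, and also if $\partial s=0$, because then $\partial j\neq0$. Suppose that $m=q+1$ and $\partial s\neq0$. By transitivity, some $F$-embedding $N\to\Ci$ sends $G$ to $A\exp_\rho(\per/f)$. Under this embedding, $\ell(g^qc^2/f)\geq2n$ by lemma \ref{size}. But $\ell(\partial j/\partial s)$ is bounded above, since $E$ has finitely many $F$-embeddings. So $\partial\eta\neq0$ for $n\geq n_0$. In particular $\eta\neq0$, and $\xi:=\partial\eta/\eta$ lies in $N^*$.

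Second, we estimate $\xi$ at infinity. For an infinite place $w$ of $N$, put
$$\ell_w:=-\frac{w}{w(1/s)},\qquad n_w:=w(1/s)\deg w,\qquad y_w:=n-\ell_w(c).$$
The function $\ell_w$ is the pullback of $\ell$ by an $F$-embedding of $N$ into $\Ci$, so lemma \ref{size} applies to it. We claim that
\begin{equation}\label{small at infinity}
\ell_w(\xi)\leq-(q+1)y_w+O(1).
\end{equation}
Choose a constant $Y>0$ that exceeds $\ell(\gamma)$ under every $F$-embedding of $E$. If $y_w\leq Y$, the claim follows from lemma \ref{log derivative}, which gives $\ell_w(\xi)\leq1+|a_v|$. If $y_w>Y$, then $\ell_w(g)\geq(q-1)y_w>Y$, so $\ell_w(\eta)=m\,\ell_w(g)$. After division by $\eta$, the first term of (\ref{d eta}) has size
$$-\ell_w(g)-2y_w+\ell_w(\partial s)\leq-(q+1)y_w+O(1).$$
The second term vanishes if $m=1$. If $m=q+1$, its size is at most $-(q+1)\ell_w(g)+O(1)$. This proves (\ref{small at infinity}).

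We have $\sum_{w\mid\infty}n_w=[N:F]$. By lemma \ref{norm} and transitivity,
$$\sum_{w\mid\infty}n_w\ell_w(c)=\ell(\operatorname{Norm}_{N/F}c)=[N:F]\,\mu(f).$$
Therefore (\ref{small at infinity}) gives
\begin{equation}\label{infinite sum}
\sum_{w\mid\infty}w(\xi)\deg w\geq[N:F]\bigl((q+1)(n-\mu(f))-O(1)\bigr).
\end{equation}

Third, we apply lemma \ref{log derivative} at the finite places. The terms $e_wa_v$ contribute $O([N:E])$. So do the finite poles of $\eta$, because they lie above poles of $\gamma$. Moreover, $\sum_{w\mid f}w(f)\deg w=2n[N:F]$. Let $Z_G$ be the sum of $\deg w$ over the finite places $w\nmid f$ with $w(\eta)>0$. Then
\begin{equation}\label{finite sum}
\sum_{w\text{ finite}}w(\xi)\deg w\geq-Z_G-[N:F]\bigl(2n+O(1)\bigr).
\end{equation}
The left sides of (\ref{infinite sum}) and (\ref{finite sum}) add up to zero. Hence
$$Z_G\geq[N:F]\bigl((q-1)n-(q+1)\mu(f)-C_1\bigr).$$
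Finally, $\sum_GZ_G\leq[N:E]\sum_vr_v(f;m,\gamma)\deg v$, and $\#\GG(f)=|f|$.
\end{proof}

\subsection{The number of supersingular primes}
For a finite place $v$ of $E$, let $d(v)$ be the degree of the prime of $A$ below $v$, and put
$$R_v(n):=\sum_{\substack{f\text{ monic}\\\deg f=n}}r_v(f;q+1,j).$$
By lemma \ref{everywhere}, if $R_v(n)>0$, then $j$ is integral at $v$ and its reduction is the invariant of a supersingular module. Recall that $\kappa=1$ if $j$ is separable over $K$, and $\kappa=1/(q+1)$ otherwise.

\begin{thm}\label{Main Theorem}
Let $q$ be even, and let $\phi$ be a Drinfeld $A$-module of rank $2$ over a finite extension $L$ of $K$. For all large $x$, we have
$$\pi_\phi(x)\gg\frac{x^\kappa}{(\log x)^{1+\kappa}}.$$
\end{thm}

We first average theorem \ref{subtheorem} over $f$.

\begin{lem}\label{average}
For $n\geq n_0$, we have
$$\sum_vR_v(n)\deg v\geq[E:F]\,q^{2n}\bigl(\kappa(q^2-1)n-C_2\bigr).$$
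\end{lem}

\begin{proof}
For $\kappa=1/(q+1)$, sum theorem \ref{subtheorem} for the pair $(q+1,j)$ over the $q^n$ monic polynomials $f$, and use lemma \ref{norm}.

Suppose that $j$ is separable over $K$. If $v(j)=0$, the $\gamma_i$ are pairwise incongruent modulo $v$, since $q+1$ is odd. Hence
$$\sum_{i=0}^qr_v(f;1,\gamma_i)\leq r_v(f;q+1,j).$$
At each of the finitely many other places, the left side is at most $(q+1)|f|$. We now sum theorem \ref{subtheorem} over $f$ and over the $q+1$ pairs $(1,\gamma_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main Theorem}]
Let $n$ be large, and let $S_n$ be the set of places $v$ with $R_v(n)>0$. We use lemmas \ref{sublemma 1} and \ref{sublemma 2}, which are proved in section \ref{Proof of Lemmas}.

For a prime $\p\in A$, we have $\sum_{v\mid\p}\deg v\leq[E:F]\deg\p$. There are at most $q^d/d$ primes of degree $d$. So for $1\leq D\leq n$, lemma \ref{sublemma 2} gives
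\begin{align*}
\sum_{d(v)\leq D}R_v(n)\deg v&\leq[E:F]\sum_{d=1}^{D}q^d\bigl(q^{n+2}+(q^2-1)q^{2n-d}\bigr)\\
&\leq[E:F]\,q^{2n}\bigl(2q^2+(q^2-1)D\bigr).
\end{align*}
Take $D:=\lfloor\kappa n\rfloor-C_3$, where $C_3$ is a sufficiently large integer. By lemma \ref{average},
\begin{equation}\label{large primes}
\sum_{d(v)>D}R_v(n)\deg v\geq q^{2n}.
\end{equation}
Each term of this sum is $O(nq^{(2-\kappa)n})$:
\begin{enumerate}
\item If $D<d(v)\leq2n+1$, then $\deg v=O(n)$ and $R_v(n)\leq q^{n+2}+q^{2n+2-D}$.
\item If $d(v)>2n+1$ and $v\in S_n$, then $R_v(n)=1$ and $\deg v=O(nq^n)$.
\end{enumerate}
Therefore $\#S_n\gg q^{\kappa n}/n$.

Restrict each $v\in S_n$ to $K(j)$, and then choose a place of $L$ above the restriction. At most $[E:K(j)]$ elements of $S_n$ give the same place of $L$. Apart from the finitely many places of bad reduction, the places obtained are supersingular primes of $\phi$. By lemma \ref{sublemma 1}, their degrees are at most $C_4nq^n$. Given $x$, take the largest $n$ with $C_4nq^n\leq x$. Then $n\ll\log x$ and $q^n\gg x/\log x$, and the theorem follows.
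\end{proof}

\subsection{Proof of lemmas}\label{Proof of Lemmas}

\begin{lem}\label{sublemma 1}
If $n\geq n_0$ and $R_v(n)>0$, then $\deg v=O(nq^n)$.
\end{lem}

\begin{proof}
Choose $f$ of degree $n$ with $r_v(f;q+1,j)>0$. By theorem \ref{subtheorem},
$$H:=\prod_{G\in\GG(f)}(j_G-j)$$
is a nonzero element of $E$. It vanishes at $v$, so $\deg v$ is at most the degree of its polar divisor. The $j_G$ are integral at all finite places, so this degree is at most
$$O(|f|)+[E:F]\sum_{G\in\GG(f)}\ell^+(j_G).$$
By lemma \ref{norm}, the average of $n-\ell(c_G)$ over $G$ is at most $n$. Lemma \ref{size} then bounds the last sum by $(q+1)|f|\,(2(q-1)n+q)$.
\end{proof}

The commutator argument below is a version of the familiar fact that small endomorphisms of a supersingular elliptic curve commute; cf. \cite{GL}.

\begin{lem}\label{sublemma 2}
Let $v$ be a finite place of $E$, and let $d=d(v)$. Then
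$$R_v(n)\leq q^{n+2}+(q^2-1)q^{2n-d}.$$
If $d>2n+1$, then $R_v(n)\leq1$.
\end{lem}

\begin{proof}
We may assume that $R_v(n)>0$. Extend $v$ to an algebraic closure of $E$. Let $k$ be the residue field, and denote reduction by a bar. Let $\overline\phi$ be a Drinfeld module over $k$ with invariant $\overline j$, and put
$$\mathcal{H}:=\Hom(\overline\psi,\overline\phi).$$
The rule $\alpha\cdot b:=\alpha\overline\rho_b$ makes $\mathcal{H}$ a free $B$-module of rank at most $2$, and $\deg(\alpha\cdot b)=\deg\alpha+\deg_sb$. Call $\alpha\neq 0$ \emph{primitive} if it is not divisible in $\mathcal{H}$ by a nonconstant element of $B$.

Each pair $(f,G)$ counted by $R_v(n)$ gives an element $\alpha\in\mathcal{H}$ of degree $n$, namely $\overline u_G$ followed by an isomorphism onto $\overline\phi$. Since $v\nmid f$, reduction is injective on $\rho[f]$. So $\alpha$ is separable, and its kernel $\overline G$ determines $f$ and $G$.

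We check that $\alpha$ is primitive. If it were divisible by a prime $\q\in B$, then $\overline\rho_\q$ would be separable, with kernel inside $\overline G$. Thus $\q\mid f$, and the image of $A$ in $B/f$ would contain $f/\q$. This is impossible: every element congruent to $f/\q$ modulo $f$ has odd valuation at $\q$, while the elements of $A$ are squares. Hence
\begin{equation}\label{primitive}
(q-1)R_v(n)\leq\#\{\alpha\in\mathcal{H}:\ \alpha\text{ primitive},\ \deg\alpha=n\}.
\end{equation}

If $\mathcal{H}$ has rank $1$, then $R_v(n)\leq1$. Suppose that it has rank $2$. Choose $\alpha_1\neq0$ of least degree $d_1$, and then $\alpha_2\notin\alpha_1B$ of least degree $d_2$. We have
$$\deg(\alpha_1\cdot b_1+\alpha_2\cdot b_2)=\max\{d_1+\deg_sb_1,\ d_2+\deg_sb_2\},$$
since a cancellation of leading terms would allow us to lower the degree of $\alpha_2$ by adding an $\Fq$-multiple of $\alpha_1\cdot s^{d_2-d_1}$. Any $\alpha\in\mathcal H$ is an $F$-linear combination of $\alpha_1$ and $\alpha_2$. After removing the polynomial parts of the coefficients, what remains has degree less than $d_2$, and so lies in $\alpha_1B$. Thus $\alpha_1,\alpha_2$ is a basis of $\mathcal H$.

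We claim that
\begin{equation}\label{discriminant}
d_1+d_2\geq d-1.
\end{equation}
By lemma \ref{determinant}, $\beta:=\widehat\alpha_1\alpha_2$ is an endomorphism of $\overline\psi$ of degree $d_1+d_2$, and $\alpha_1\beta=\alpha_2\cdot a$ for some nonzero $a\in A$. If $\beta$ commuted with $\overline\rho_s$, it would equal $\overline\rho_b$ for some $b\in B$. Then $\alpha_1\cdot b=\alpha_2\cdot a$, a contradiction. So $\beta\overline\rho_s-\overline\rho_s\beta$ is a nonzero endomorphism of $\overline\psi$. It has zero constant term, so its lowest term has a degree $i$ with $1\leq i\leq d_1+d_2+1$. Commutation with $\overline\psi_T$ forces $T^{q^i}=T$ in $k$. Hence $d\mid i$, which proves (\ref{discriminant}).

There are now three cases.
\begin{enumerate}
\item If $d_2>n$, every primitive element of degree $n$ lies in $\Fq^*\alpha_1$, so $R_v(n)\leq1$. By (\ref{discriminant}), this case holds whenever $d>2n+1$.
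\item If $d_2=n$, then $\mathcal{H}$ has $q^{n-d_1+2}\leq q^{n+2}$ elements of degree at most $n$.
\item Suppose that $d_2<n$. Let $U(i)$ be the number of nonzero elements of degree at most $i$, and let $P(i)$ be the number of primitive ones. Every nonzero element is uniquely a primitive element times a monic $b\in B$. Hence $P(i)=U(i)-qU(i-1)$. For $i\geq d_2-1$, we have $U(i)=q^{2i+2-d_1-d_2}-1$. Therefore
\begin{align*}
P(n)-P(n-1)&=U(n)-(q+1)U(n-1)+qU(n-2)\\
&=(q-1)(q^2-1)\,q^{2n-1-d_1-d_2}.
\end{align*}
By (\ref{primitive}) and (\ref{discriminant}), $R_v(n)\leq(q^2-1)q^{2n-d}$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
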